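\documentclass[12pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\GG}{\mathbb G}
\newcommand{\WW}{\mathbb W}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Linf}{{\rm L}^\infty}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quantum groups with hyperbolic fusion graph are bi-exact}
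\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Ozawa's solidity theorem for hyperbolic groups to quantum groups, under a hypothesis on the fusion rules alone. If the fusion graph of a compact matrix quantum group is Gromov hyperbolic, then its dual is bi-exact and its von Neumann algebra is solid. In the non-coamenable Kac case this algebra is a finite direct sum of full prime ${\rm II}_1$-factors. The hypothesis passes to free wreath products by finite quantum groups and by quantum automorphism groups.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Compact quantum groups supply many von Neumann algebras that resemble free group factors. The main examples come from the free orthogonal and unitary quantum groups, the quantum automorphism groups, and Bichon's free wreath products \cite{Bi04} with their extensions \cite{FP16,FT25}. Recently Fima and Qiu \cite{FQ25} computed the Haar state of the free wreath product $\GG\wr_{*,\Delta_K}K$ by a finite quantum group $K$. When $K$ is a non-trivial group dual, $\GG$ is of Kac type and $\Linf(\GG)$ is a diffuse factor, they showed that its von Neumann algebra is a finite direct sum of full ${\rm II}_1$-factors.

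\medskip

\noindent For discrete groups, conclusions of this kind have a geometric explanation. Hyperbolic groups are exact and have the Akemann--Ostrand property, and Ozawa \cite{Oz04} deduced that their von Neumann algebras are solid. Following Isono \cite{Is15b}, the dual of $\GG$ is called \emph{bi-exact} if $C_r(\GG)$ is exact and there is a u.c.p.\ map $\theta:C_r(\GG)\ot_{\min}JC_r(\GG)J\to B(L^2(\GG))$ such that $\theta(a\ot b)-ab$ is always compact.

\medskip

\noindent For quantum groups, bi-exactness has been obtained one family at a time. Free orthogonal and unitary quantum groups were treated by Vergnioux \cite{Ve05}, Vaes--Vergnioux \cite{VV07} and Vaes--Vander Vennet \cite{VVV10}. Isono \cite{Is15b} added quantum automorphism groups and free products. Lemeux and Tarrago raised the question for $\GG\wr_*S_N^+$ \cite[Remarks 6.6 and 6.7]{LT16}, and Caspers \cite{Ca22} treated such free wreath products when $N\geq5$ and $\GG$ carries a suitable Markov semigroup. These arguments rest on explicit knowledge of intertwiners, ultimately those of the Temperley--Lieb category. We show that no such knowledge is needed.

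\medskip

\noindent Let $u$ be a self-conjugate generating representation of $\GG$. The \emph{fusion graph} of $\GG$, called the classical Cayley graph in \cite{Ve05}, has vertex set $\Irr(\GG)$, with an edge between $x$ and $y$ when $y\subset x\ot u$. We say that $\GG$ is \emph{hyperbolic} if this graph is Gromov hyperbolic. This does not depend on $u$, and for $\GG=\widehat\Lambda$ it means that $\Lambda$ is a hyperbolic group.

\begin{mainthm}\label{ThmA}
Let $\GG$ be a hyperbolic compact matrix quantum group. Then $\widehat\GG$ is bi-exact. In particular, $C_r(\GG)$ is exact and $\Linf(\GG)$ is solid: every diffuse von Neumann subalgebra with expectation has injective relative commutant.
\end{mainthm}

\noindent Nothing is assumed on quantum dimensions, multiplicities or the modular group. In the Kac case we obtain the type of central decomposition found in \cite[Theorem B]{FQ25}.

\begin{mainthm}\label{ThmB}
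Let $\GG$ be hyperbolic, of Kac type and not coamenable. Then $\Linf(\GG)$ is a finite direct sum of full, solid, prime ${\rm II}_1$-factors, and its center is the center of $\Pol(\GG)$. If $\Linf(\GG)$ has the W*CBAP, these factors are strongly solid and have no Cartan subalgebra.
\end{mainthm}

\noindent The fusion graphs of $O_F^+$, $U_F^+$ and $S_N^+$ are quasi-isometric to trees. Further examples come from the following result.

\begin{mainthm}\label{ThmC}
If $\GG$ is hyperbolic, then so are $\GG\wr_{*,\Delta_K}K$, for every finite quantum group $K$, and $\GG\wr_*{\rm Aut}^+(B,\psi)$, for every $\delta$-form $\psi$ with $\dim B\geq4$. A dual free product of two hyperbolic quantum groups is hyperbolic.
\end{mainthm}

\noindent Thus the Akemann--Ostrand property asked for in \cite{LT16} holds for every hyperbolic $\GG$, of Kac type or not, and every $N\geq4$.

\medskip

\noindent The proof for groups does not carry over, because tensoring on the left is not an isometry of the fusion graph. For $O_N^+$ the graph is a half-line and its boundary is a point, although the dual is not amenable when $N\geq3$. As in \cite{AO75,Ve05}, we look for an almost bimodular isometry $L^2(\GG)\to L^2(\GG)\ot L^2(\GG)$. Section 3 reduces this to choosing, for each $x$, an almost invariant probability measure on the inclusions $x\subset y\ot z$. Inclusions in which $\bar y$ and $z$ point in different directions behave as in a group. The main geometric result, Theorem \ref{ThmCusps}, says that the representations with no such inclusion lie near finitely many geodesic rays. Along these rays we use the Green function of a random walk and an entropy inequality. Section 5 combines the two constructions, and Sections 6 and 7 prove the three theorems.

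\section{Preliminaries}

\subsection{Generalities on compact quantum groups}

We refer to \cite{NT13}. Write $I=\Irr(\GG)$, $d(x)$ for the quantum dimension, $N^x_{yz}=\dim\Hom(x,y\ot z)$, and $\Tr$ for the categorical trace. For $x\in I$, the space $\Hom(x,w)$ is a Hilbert space whose unit vectors are the isometries. Sums over intertwiners run over orthonormal bases.

Let $(L^2,\Omega)$ be the GNS space of the Haar state $h$ and $J$ the modular conjugation. Let $p_x$ be the projection onto the span of the vectors $u^x_{ij}\Omega$, and $p_X=\sum_{x\in X}p_x$. In each representation choose an orthonormal basis $(e_i)$ that diagonalizes Woronowicz's positive operator, with eigenvalues $q_i$. The vectors $\sqrt{d(x)q_i}\,u^x_{ij}\Omega$ are orthonormal, and we identify them with $\bar e_i\ot e_j\in\overline{H_x}\ot H_x$. For a representation $w$, decomposing $w\ot x$ gives
\begin{equation}\label{EqLeft}
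p_{x'}w_{ij}p_x=\sqrt{\frac{d(x)}{q_i\,d(x')}}\sum_{\theta\in\Hom(x',w\ot x)}\overline{\theta_i^*}\ot\theta_j^*,
\qquad \theta_i=(e_i^*\ot1)\theta .
\end{equation}
Define a Markov kernel on $I$ by
\[
P_w(x,x')=\frac{N^{x'}_{wx}\,d(x')}{d(w)d(x)} .
\]
If $x'\subset w\ot x$, then $x\subset\bar w\ot x'$, so $d(x)\leq d(w)d(x')$. Hence the non-zero entries of $P_w$ are at least $d(w)^{-2}$, and $w\ot x$ has at most $d(w)^2$ irreducible summands, counted with multiplicity.

\subsection{The fusion graph}

Fix a generating representation $u\cong\bar u$ containing the trivial representation $1$, and write $u^k=u^{\ot k}$. We assume that $I$ is infinite, since Theorems \ref{ThmA} and \ref{ThmB} are otherwise trivial. The fusion graph has bounded degree, and its metric is $\dist(x,y)=\min\{k:y\subset x\ot u^k\}$. Put $|x|=\dist(1,x)=|\bar x|$ and $(x|y)=\frac12(|x|+|y|-\dist(x,y))$. Associativity gives the following lifting property:
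\begin{equation}\label{EqLift}
\text{if }a\subset w\ot b\text{ and }b'\in I,\text{ there is }a'\subset w\ot b'\text{ with }\dist(a,a')\leq\dist(b,b').
\end{equation}

An inclusion $x\subset a_1\ot\cdots\ot a_n$, with all terms in $I$, is a \emph{geodesic factorization} if $|x|=\sum|a_i|$. Any factor can be \emph{split} geodesically into two factors of prescribed lengths. Two adjacent factors can be \emph{merged} into a suitable summand of their tensor product. Both operations give geodesic factorizations. The possible first factors are the \emph{prefixes} of $x$; they are the vertices on the geodesics from $1$ to $x$.

\subsection{Hyperbolic graphs}

From Section 4 on we assume that $(x|z)\geq\min((x|y),(y|z))-\delta$ for all $x,y,z$, with $\delta$ an integer. The Gromov product extends to the compact metrizable space $I\cup\partial I$, where the same inequality holds with a larger constant. For $\xi\in\partial I$, let $R_\xi$ be the union of the geodesic rays from $1$ to $\xi$. It lies within $4\delta$ of each of these rays, and
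\begin{equation}\label{EqRay}
\dist(a,R_\xi)=|a|-(a|\xi)+O(1),
\end{equation}
with an error depending only on $\delta$. All rays below are geodesic and start at $1$. A subset of $I$ is \emph{thin} if it lies in a bounded neighbourhood of finitely many rays.

There are $\kappa>0$ and a symmetric function $\varrho$ on $I\times I$ that satisfies the triangle inequality and $\frac12e^{-\kappa(x|y)}\leq\varrho(x,y)\leq e^{-\kappa(x|y)}$ for all $x,y$; see \cite[Section 5]{Va05}. We also need Ancona's theorem.

\begin{theorem}[{\cite{An88}, \cite[Section 27]{Wo00}}]\label{ThmAncona}
Let $Q$ be a nearest neighbour Markov kernel on a hyperbolic graph with base point $1$, bounded below by a positive constant on edges. Let $0<s<1$ and $G(x,y)=\sum_{n\geq0}s^nQ^n(x,y)$.
\begin{enumerate}
\item For every $R$ there is $C$ such that $G(x,y)\leq C\,G(x,v)G(v,y)$ whenever $v$ is within $R$ of a geodesic from $x$ to $y$.
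\item For every $y$, the function $x\mapsto G(y,x)/G(1,x)$ extends continuously to the Gromov compactification.
\end{enumerate}
\end{theorem}

\section{Triangles and densities}

\noindent Hyperbolicity is not used in this section. A \emph{triangle} over $x$ is a triple $t=(x,y,z)\in I^3$ with $x\subset y\ot z$. Let $\cT_x$ be the set of these. The \emph{mass} of $t$ is
\[
m(t)=N^x_{yz}\,d(y)d(z)/d(x)\geq1,
\]
and $\bar t=(\bar x,\bar z,\bar y)$ is a triangle of the same mass.

\subsection{Left translation of triangles}

Let $\mu(a\Omega\ot\xi)=a\xi$ for $a\in\Pol(\GG)$, and $\mu_t=p_x\mu(p_y\ot p_z)$. By \eqref{EqLeft}, after reordering the legs,
\begin{equation}\label{EqMu}
\mu_t=\sqrt{\frac{d(y)d(z)}{d(x)}}\sum_{\alpha\in\Hom(x,y\ot z)}\overline{\alpha^*}\ot\alpha^*,
\qquad\text{so that}\qquad \mu\mu_t^*=m(t)p_x .
\end{equation}

Fix a representation $w$ and $x'\subset w\ot x$. Define linear maps $L_{ij}$ on $B(\Hom(x',w\ot x))$ by
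\[
L_{ij}(|\theta\rangle\langle\theta|)=\sqrt{\frac{d(x)}{q_i\,d(x')}}\;\overline{\theta_i^*}\ot\theta_j^* .
\]
The family $(L_{ij})$ is jointly injective, its norms are bounded in terms of $w$ alone, and $L_{ij}(1)=p_{x'}w_{ij}p_x$. For triangles $t=(x,y,z)$ and $t'=(x',y',z)$ put
\[
B_{t,t'}=\frac{d(y)d(z)}{d(x)}\sum_{\alpha,\alpha',\beta}|\Theta\rangle\langle\Theta|,
\qquad \Theta=(1_w\ot\alpha^*)(\beta\ot1_z)\alpha',
\]
where $\alpha\in\Hom(x,y\ot z)$, $\alpha'\in\Hom(x',y'\ot z)$ and $\beta\in\Hom(y',w\ot y)$. Put $B_{t,t'}=0$ if the third entries differ. Let $\gamma_w(t,t')\geq0$ be the normalized trace of the positive matrix $B_{t,t'}$. It vanishes unless $y'\subset w\ot y$.

\begin{lemma}\label{LemCoupling}
One has $\mu_{t'}(w_{ij}\ot1)\mu_t^*=L_{ij}(B_{t,t'})$ and
\begin{equation}\label{EqMarg}
\sum_{t'\in\cT_{x'}}B_{t,t'}=m(t)1,\qquad\sum_{t\in\cT_x}B_{t,t'}=m(t')1 .
\end{equation}
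Moreover, for $t=(x,y,z)$ and $y'\in I$,
\begin{equation}\label{EqMarkov}
\sum_{x'}P_w(x,x')\,\gamma_w\bigl(t,(x',y',z)\bigr)=m(t)P_w(y,y').
\end{equation}
\end{lemma}

\begin{proof}
The first formula follows from \eqref{EqLeft} and \eqref{EqMu}, since $\Theta_i^*=\alpha'^*(\beta_i^*\ot1)\alpha$. Sum it over $t'$ and use $\mu(a\ot1)=a\mu$. This gives
\[
L_{ij}\Bigl(\sum_{t'}B_{t,t'}\Bigr)=p_{x'}w_{ij}\mu\mu_t^*=m(t)L_{ij}(1),
\]
and injectivity yields the first identity in \eqref{EqMarg}. The second is obtained in the same way from the adjoint formula.

The partial trace of $\alpha\alpha^*$ over $z$ is the scalar $d(x)/d(y)$. Hence, for fixed $\alpha$ and $\beta$,
\[
\sum_{x',\alpha'}d(x')\|\Theta\|^2=\Tr\bigl((\beta^*\ot1)(1\ot\alpha\alpha^*)(\beta\ot1)\bigr)=\frac{d(x)d(y')}{d(y)} .
\]
Summing over $\alpha,\beta$ and multiplying by $d(y)d(z)/(d(w)d(x)^2)$ gives \eqref{EqMarkov}.
\end{proof}

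\subsection{From densities to isometries}

Write $P=P_u$ and $\gamma=\gamma_u$. For a function $f\geq0$ on triangles, put
\begin{gather*}
M_f(x)=\sum_{t\in\cT_x}m(t)f(t),\qquad
\cE_f(x,x')=\sum_{t\in\cT_x,\,t'\in\cT_{x'}}\gamma(t,t')\,|f(t)-f(t')|,\\
\cE_f(x)=\max_{x'\subset u\ot x}\cE_f(x,x').
\end{gather*}
We call $f$ a \emph{density} if $M_f=1$, and \emph{symmetric} if $f(\bar t)=f(t)$. A density satisfies $\cE_f\leq2$ and defines probability measures $\omega^f_x(y)=\sum_zm(x,y,z)f(x,y,z)$ on $I$. The \emph{trivial density} is the indicator of the triangles $(x,x,1)$, and it has $\cE_f=0$.

Two consequences of \eqref{EqMarg} will be used repeatedly. First, $|M_f(x)-M_f(x')|\leq\cE_f(x,x')$, so that
\begin{equation}\label{EqNorm}
\cE_{f/M_f}(x,x')\leq2\,\cE_f(x,x')/M_f(x).
\end{equation}
Second, if the $f_i$ are densities and $(\chi_i)$ is a partition of unity on $\mathbb Z$, the density $f(t)=\sum_i\chi_i(|x|)f_i(t)$ satisfies
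\begin{equation}\label{EqPatch}
\cE_f(x)\leq\sum_i\chi_i(|x|)\cE_{f_i}(x)+\max_\pm\sum_i\bigl|\chi_i(|x|)-\chi_i(|x|\pm1)\bigr| .
\end{equation}
In particular, if $\cE_f\leq\eps$ on all but finitely many points of a set $X$, then interpolating slowly with the trivial density gives $\cE_f\leq2\eps$ on all of $X$. This changes $f$ over finitely many $x$ only.

For an isometry $V:L^2\to L^2\ot\mathcal K$, put $D(V)=(u\ot1)(1\ot V)-(1\ot V)u$, an operator defined on $H_u\ot L^2$.

\begin{proposition}\label{PropV}
For a density $f$, the operator $V_f=\sum_t\sqrt{f(t)}\,\mu_t^*:L^2\to L^2\ot L^2$ is an isometry. There is $C$, depending only on $u$, such that for all $X\subset I$,
\[
\|D(V_f)(1\ot p_X)\|^2\leq C\sup_{x\in X}\cE_f(x),\qquad\|(p_X\ot1)V_f\|^2=\sup_{x\in I}\omega_x^f(X).
\]
If $f$ is symmetric, then $\Sigma(J\ot J)V_f=V_fJ$, where $\Sigma$ is the flip.
\end{proposition}

\begin{proof}
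By \eqref{EqMu}, the operators $m(t)^{-1/2}\mu_t^*$ are isometries on $p_xL^2$ with mutually orthogonal ranges. This shows that $V_f$ is an isometry and gives the formula for $\|(p_X\ot1)V_f\|$. The last assertion follows from $\mu(J\eta\ot J\xi)=J\mu(\xi\ot\eta)$ and $Jp_xJ=p_{\bar x}$.

By Lemma \ref{LemCoupling}, the block $p_{x'}\bigl(u_{ij}-V_f^*(u_{ij}\ot1)V_f\bigr)p_x$ vanishes unless $x'\subset u\ot x$. In that case it is the image under $L_{ij}$ of
\[
1-\sum_{t,t'}\sqrt{f(t)f(t')}\,B_{t,t'}=\frac12\sum_{t,t'}\Bigl(\sqrt{f(t)}-\sqrt{f(t')}\Bigr)^2B_{t,t'} .
\]
This matrix is positive, has size at most $d(u)^2$, and has normalized trace at most $\cE_f(x)$. Each row and each column contains at most $d(u)^2$ non-zero blocks. So $\Phi=(1\ot V_f^*)(u\ot1)(1\ot V_f)$ satisfies $\|(u-\Phi)(1\ot p_X)\|\leq C\sup_X\cE_f$. Finally, since $u$ is unitary, $D(V_f)^*D(V_f)=u^*(u-\Phi)+(u-\Phi)^*u$.
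\end{proof}

\section{The geometry of a hyperbolic fusion graph}

\noindent For a triangle $(x,y,z)$, Frobenius reciprocity gives $\dist(y,x)\leq|z|$, $\dist(\bar z,\bar x)\leq|y|$ and $\dist(\bar y,z)\leq|x|$. With $c=\frac12(|y|+|z|-|x|)\geq0$, this reads
\begin{equation}\label{EqTripod}
(x|y)\geq|y|-c,\qquad(\bar x|\bar z)\geq|z|-c,\qquad(\bar y|z)\geq c .
\end{equation}
A triangle with $c=0$ is a \emph{cut} of $x$. In a group every cut has $(\bar y|z)=0$. For $O_N^+$, every cut has $(\bar y|z)=\min(|y|,|z|)$.

\subsection{Transverse triangles}

\begin{lemma}\label{LemMass}
For every $r$ there is $C(r)$ such that, for all $x$ and $j$, the triangles $(x,y,z)$ with $|y|=j$ and $(\bar y|z)\leq r$ have total mass at most $C(r)$.
\end{lemma}

\begin{proof}
Here $c\leq r$. By \eqref{EqTripod} and hyperbolicity, any two possible $y$ are within $2r+2\delta$ of each other. There are at most $2r+1$ possible values of $|z|$, and for each of them the same bound applies to $\bar z$. So the number of triangles is bounded. Since $m(t)\leq(d(y)d(z)/d(x))^2$, it remains to bound $d(y)d(z)/d(x)$. We use an uncertainty principle, as in \cite{JLW16}.

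For $w\in I$, let $\alpha$ and $\beta$ run over orthonormal bases of $\Hom(y,y\ot w)$ and $\Hom(z,w\ot z)$. Put $e=(1_y\ot\beta^*)(\alpha\ot1_z)$, so $\|e\|\leq1$. The rotation $\End(y\ot z)\cong\Hom(\bar y\ot y,z\ot\bar z)$ preserves the inner product given by $\Tr$. It sends $e$ to the composition of the rotated morphisms $\bar y\ot y\to w$ and $w\to z\ot\bar z$, whose squared norms are $d(y)/d(w)$ and $d(z)/d(w)$. Hence the elements $e$ form an orthogonal basis of $\End(y\ot z)$, and $\Tr(e^*e)=d(y)d(z)/d(w)$.

If $w$ occurs, then $\dist(\bar y,w)\leq|y|$ and $\dist(w,z)\leq|z|$. Thus $(\bar y|w)$ and $(w|z)$ are at least $|w|/2$, and therefore $|w|\leq2r+2\delta$. Each $w$ contributes at most $d(w)^2$ elements $e$. Let $p=\sum c_ee$ be a projection onto a copy of $x$. Then $d(x)=d(y)d(z)\sum|c_e|^2/d(w)$, and
\[
1=\|p\|^2\leq\Bigl(\sum|c_e|\Bigr)^2\leq\frac{d(x)}{d(y)d(z)}\sum_{|w|\leq2r+2\delta}d(w)^3 .\qedhere
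\]
\end{proof}

\subsection{Left translates of rays}

\begin{lemma}\label{LemRay}
Let $k\geq0$.
\begin{enumerate}
\item For every ray $(\eta_j)$ there is a finite set $E\subset\partial I$ such that, for all large $j$, every summand of $u^k\ot\eta_j$ lies in $\bigcup_{\xi\in E}R_\xi$.
\item If $X$ is thin, so is the set of summands of $u^k\ot x\ot u^k$, $x\in X$.
\item If $a_n\subset u^k\ot b_n$, $a_n\to\xi\in\partial I$ and $b_n\to\eta\in\partial I$, then for all large $n$,
\[
\dist(a_n,R_\xi)\leq\dist(b_n,R_\eta)+4\delta .
\]
\end{enumerate}
\end{lemma}

\noindent It is essential that the constant in (3) does not depend on $k$.

\begin{proof}
(1) Put $w=u^k$ and $F(j)=\sum_aP_w(\eta_j,a)(|a|-j)\in[-k,k]$. For $j<n$ choose a cut $t=(\eta_n,\eta_j,z)$. By \eqref{EqMarg} and \eqref{EqMarkov},
\[
\pi(a,a')=P_w(\eta_n,a')\,\gamma_w\bigl(t,(a',a,z)\bigr)/m(t)
\]
is a coupling of $P_w(\eta_j,\cdot)$ and $P_w(\eta_n,\cdot)$. It is supported on pairs with $\dist(a,a')\leq n-j$. So the integer $|a|+n-j-|a'|$ is non-negative and has mean $F(j)-F(n)$. Hence $F$ is non-increasing, and there is $j_0$ such that $F(j)-F(n)<d(w)^{-2}$ for $n>j\geq j_0$.

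Every summand $a$ of $w\ot\eta_j$ has probability at least $d(w)^{-2}$. For $n>j\geq j_0$ it is therefore coupled to some $a'$ with $|a'|=|a|+n-j$. In other words, $a$ is a prefix of a summand of $w\ot\eta_n$. These summands are bounded in number, so along a subsequence of $n$ they converge to a finite set $E\subset\partial I$. Taking limits of geodesics, every such $a$ lies on a ray to a point of $E$.

(2) This follows from (1) and \eqref{EqLift}.

(3) Fix a ray $(\eta_j)$ to $\eta$, and let $\eta_{j_n}$ be a point of it closest to $b_n$. Comparing with a fixed $\eta_i$ shows that $|b_n|-\dist(b_n,\eta_{j_n})\to\infty$. Hence $(b_n|\eta_{j_n})\to\infty$ and $j_n\to\infty$. By \eqref{EqLift} there is $a'_n\subset u^k\ot\eta_{j_n}$ with
\[
\dist(a_n,a'_n)\leq\dist(b_n,\eta_{j_n})\leq\dist(b_n,R_\eta)+4\delta .
\]
Then $(a_n|a_n')\geq(b_n|\eta_{j_n})-k$, so $a'_n\to\xi$. Since $E$ is finite, (1) gives $a'_n\in R_\xi$ for large $n$.
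\end{proof}

\subsection{Cusps}

Let $\cS_r$ be the set of $b\in I$ for which there is a geodesic factorization $x\subset a\ot b\ot c$, with $|a|,|c|\geq r$, such that
\[
(\bar y|z)>r\quad\text{for every cut }(x,y,z)\text{ with }|a|-r\leq|y|\leq|a|+|b|+r .
\]
For a group, $\cS_r$ is empty. For $U_N^+$ it consists of the alternating words.

\begin{theorem}\label{ThmCusps}
The set $\cS_r$ is thin for all large $r$.
\end{theorem}

\begin{proof}
We may assume that no $\cS_r$ is empty. The sets $\cS_r$ decrease. Each is stable under conjugation and, by splitting and merging, under taking prefixes. Each $b\in\cS_{r+1}$ is a prefix of an element of $\cS_r$ of length $|b|+1$: split one letter off $c$ and merge it with $b$.

Let $\cS=\bigcap_r\cS_r$. By local finiteness, every point of $\cS$ lies on a ray contained in $\cS$. Let $Z\subset\partial I$ be the set of endpoints of such rays. If $b_r\in\cS_r$ and $|b_r|\to\infty$, every limit point of $(b_r)$ belongs to $Z$, as one sees by taking a limit of geodesics from $1$ to $b_r$. Below we pass to subsequences in $r$ without changing notation.

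\medskip
\noindent\textbf{Claim 1.} \emph{The set $Z$ is finite.}

\smallskip
\noindent Fix a large integer $k$. Write $\xi\triangleright\eta$ if there are $a_n\to\xi$ and $b_n\to\eta$ with $a_n\subset u^k\ot b_n$ and $|a_n|=|b_n|+k$.

Let $\zeta\in Z$. Choose $b\in\cS_r$ tending to $\zeta$ as $r\to\infty$, with $x\subset a\ot b\ot c$ as in the definition. Merge $b$ and $c$ into $z$, split $z\subset w\ot z'$ with $|w|=k$, and merge $a$ and $w$ into $a'$. Then $(x,a,z)$ and $(x,a',z')$ are cuts, so $(\bar a|z)>r$ and $(\bar a'|z')>r$. Since $b$ is a prefix of $z$, both $z$ and $\bar a$ tend to $\zeta$. Along a subsequence, $z'$ and $\bar a'$ tend to a common point $\eta\in\partial I$. The inclusions $z\subset u^k\ot z'$ and $\bar a'\subset u^k\ot\bar a$ show that $\zeta\triangleright\eta\triangleright\zeta$.

Suppose that $Z$ is infinite. Then there are pairs with $\xi_n\triangleright\eta_n\triangleright\xi_n$ such that $\xi_n\to\xi$, $\eta_n\to\eta$ and $\xi_n\neq\xi$. Choose $a_n\subset u^k\ot b_n$ with $|a_n|=|b_n|+k$, such that $(a_n|\xi_n)$ and $(b_n|\eta_n)$ both exceed $(\xi_n|\xi)+n$. Lemma \ref{LemRay}(3) and \eqref{EqRay} give $(a_n|\xi)\geq(b_n|\eta)+k-O(1)$. Hence, for large $n$,
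\[
(\xi_n|\xi)\geq\min\bigl((\xi_n|\xi),(\eta_n|\eta)\bigr)+k-C,
\]
where $C$ depends only on $\delta$. If $k>C$, this forces $(\xi_n|\xi)>(\eta_n|\eta)$. In particular $\eta_n\neq\eta$, and exchanging the roles gives the opposite inequality. This contradiction proves Claim 1.

\medskip
\noindent\textbf{Claim 2.} \emph{If $b_r\in\cS_r$, $|b_r|\to\infty$ and $\dist(b_r,\cS)$ is bounded, then $\dist(\bar b_r,\cS)\leq8\delta$ along a subsequence.}

\smallskip
\noindent There are $l$ and $s_r\in\cS$ with $b_r\subset s_r\ot u^l$, that is, $\bar b_r\subset u^l\ot\bar s_r$. Since $\bar s_r\in\cS$ and $Z$ is finite, we may assume that all $\bar s_r$ lie in a single $R_\eta$. We may also assume that $\bar b_r\to\xi\in Z$. By Lemma \ref{LemRay}(3), $\dist(\bar b_r,R_\xi)\leq4\delta$ for large $r$. As $R_\xi$ lies within $4\delta$ of a ray contained in $\cS$, Claim 2 follows.

\medskip
\noindent\emph{End of the proof.} By Claim 1, $\cS$ is thin. It suffices to show that some $\cS_r$ lies within $8\delta$ of $\cS$. Otherwise, passing to prefixes, we find $b_r\in\cS_r$ with $\dist(b_r,\cS)=8\delta+1$. No element outside $\cS$ lies in infinitely many $\cS_r$, so $|b_r|\to\infty$. Apply Claim 2 to $(b_r)$ and then to $(\bar b_r)$. This gives $\dist(b_r,\cS)\leq8\delta$ along a subsequence, a contradiction.
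\end{proof}

\noindent We now fix $r$ such that $\cS_r$ is thin. Let $\cP_k$ be the set of summands of $u^k\ot b\ot u^k$, for $b\in\cS_r\cup\{1\}$. The sets $\cP_k$ increase to $I$, and each is thin by Lemma \ref{LemRay}(2).

\section{Construction of almost invariant densities}

\subsection{Densities along thin sets}

\begin{proposition}\label{PropGreen}
For every $\eps>0$ there are densities $g_\lambda$, $\lambda\geq0$, with the following properties.
\begin{enumerate}
\item The density $g_0$ is symmetric.
\item If $\lambda>0$, then $\sup_x\omega_x^{g_\lambda}\{y:|y|>R\}\to0$ as $R\to\infty$.
\item For every thin set $X$ there is $n$ such that $\cE_{g_\lambda}(x)\leq\eps$ whenever $x\in X$, $|x|\geq n$ and $\lambda\leq1/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q(x,y)=P(\bar x,\bar y)$. This is a nearest neighbour kernel on the fusion graph, at least $d(u)^{-2}$ on edges and reversible with respect to $d(\cdot)^2$. From
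\[
Q^n(x,y)=\dim\Hom(y,x\ot u^n)\,\frac{d(y)}{d(x)d(u)^n}
\]
we get
\begin{equation}\label{EqConv}
\sum_zm(x,y,z)Q^n(z,1)=Q^n(x,y).
\end{equation}
For $0<s<1/2$, let $G$ be as in Theorem \ref{ThmAncona}. Put $G(x)=G(x,1)=G(\bar x)$. The ratio $G(x)/G(y)$ is bounded on edges, so $G(x)/G(x')$ is bounded for $x'\subset u\ot x$.

The kernel $\hat Q(x,y)=sQ(x,y)G(y)/G(x)$ is stochastic except at $x=1$. Its Green function is $\hat G(x,y)=G(x,y)G(y)/G(x)$. Define
\[
\ell_\lambda(x)=\sum_y\hat G(x,y)e^{-\lambda|y|},\qquad
g_\lambda(x,y,z)=\frac{e^{-\lambda|y|}\,G(y)G(z)}{\ell_\lambda(x)\,G(x)} .
\]
Step 1 shows that $\ell_\lambda$ is finite. By \eqref{EqConv}, $g_\lambda$ is then a density, with
\[
\omega^{g_\lambda}_x(y)=\hat G(x,y)e^{-\lambda|y|}/\ell_\lambda(x).
\]
The density $g_0$ is the normalization of a symmetric function, which gives (1).

\medskip
\noindent\emph{Step 1: the lifetime.} Choose $\eta>0$ with $2d(u)^2\log(1+\eta)<\eps^2$. The number $T$ of steps of the $\hat Q$-chain started at $x$ equals $n$ with probability $s^nQ^n(x,1)/G(x)$. Since $G(x)\geq(s/d(u)^2)^{|x|}$, Jensen's inequality gives
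\[
(2s)^{-\mathbb ET}\leq\mathbb E\,(2s)^{-T}\leq2\,(d(u)^2/s)^{|x|} .
\]
We can therefore fix $s$ so small that $1+\mathbb ET\leq(1+\eta)(|x|+1)$ for all $x$.

The chain dies only at $1$, so it visits every sphere of radius at most $|x|$. Apply the bound on $\mathbb ET$ from the first visit to the ball of radius $j$. It follows that $\sum_{|y|\leq j}\hat G(x,y)$ lies between $\min(j,|x|)+1$ and $1+\eta$ times this number. This gives (2) and, by summation by parts,
\begin{equation}\label{EqLife}
\sum_{j=0}^{|x|}e^{-\lambda j}\leq\ell_\lambda(x)\leq(1+\eta)\sum_{j=0}^{|x|}e^{-\lambda j}.
\end{equation}

\medskip
\noindent\emph{Step 2: entropy.} Suppose that $M_f=1$ at $x$ and at all $x'\subset u\ot x$. By \eqref{EqMarg}, $\gamma(t,t')f(t)$ and $\gamma(t,t')f(t')$ are probability measures on $\cT_x\times\cT_{x'}$. Pinsker's inequality gives
\begin{equation}\label{EqPinsker}
\frac{\cE_f(x)^2}{2d(u)^2}\leq\sum_{x'}P(x,x')\sum_{t,t'}\gamma(t,t')f(t)\log\frac{f(t)}{f(t')} .
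\end{equation}
Consider the bounded function $\Psi(x)=\sum_{x'}P(x,x')\log\bigl(G(x)/G(x')\bigr)$. For $f=g_\lambda$, the factor $G(z)$ cancels inside the logarithm. By \eqref{EqMarkov}, the term $\log(G(y)/G(y'))$ contributes $\omega_x^{g_\lambda}(\Psi)$. Therefore
\begin{equation}\label{EqEntropy}
\frac{\cE_{g_\lambda}(x)^2}{2d(u)^2}\leq\omega^{g_\lambda}_x(\Psi)-\Psi(x)+\lambda+\max_{x'\subset u\ot x}\log\frac{\ell_\lambda(x')}{\ell_\lambda(x)} .
\end{equation}
Next take $f(x,y,z)=sG(y)Q(z,1)/G(x)$, which has $M_f(x)=1$ for $x\neq1$. By the same computation, the right-hand side of \eqref{EqPinsker} is $\hat Q\Psi(x)-\Psi(x)$. Hence the bounded function $e=\hat Q\Psi-\Psi$ satisfies $e(x)\geq0$ for $|x|\geq2$. Since the chain has finite expected lifetime,
\[
\Psi(x)=-\sum_y\hat G(x,y)e(y).
\]

\medskip
\noindent\emph{Step 3: convergence along a ray.} Let $\lambda_i\to0$, and let $x_i\to\infty$ stay at bounded distance from a ray $(\xi_n)$ with endpoint $\xi$. To prove (3), it suffices by \eqref{EqLife} and \eqref{EqEntropy} to show that
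\begin{equation}\label{EqGoal}
\limsup_i\ \bigl(\omega^{g_{\lambda_i}}_{x_i}(\Psi)-\Psi(x_i)\bigr)\leq0 .
\end{equation}

By reversibility, $\hat G(x,y)=d(y)^2G(y)\,G(y,x)/G(1,x)$. By Theorem \ref{ThmAncona}(2), this has a limit $\hat G(\xi,y)$ as $x\to\xi$. Put $\Psi(\xi)=-\sum_y\hat G(\xi,y)e(y)$. Since $e\geq0$ outside a finite set, Fatou's lemma shows that this series converges absolutely and that
\begin{equation}\label{EqFatou}
\limsup_{x\to\xi}\Psi(x)\leq\Psi(\xi).
\end{equation}
One always has $G(\xi_n,y)\geq(1-s)G(\xi_n,x_i)G(x_i,y)$. For $n$ large, Theorem \ref{ThmAncona}(1) gives $G(\xi_n)\leq C\,G(\xi_n,x_i)G(x_i)$. Hence $\hat G(x_i,y)\leq2C\,\hat G(\xi,y)$ for all $i$ and $y$. By dominated convergence, $\Psi(x_i)\to\Psi(\xi)$.

Finally, let $O$ be a neighbourhood of $\xi$. For large $i$ and $y\notin O$, the product $(x_i|y)$ is uniformly bounded. So the geodesics from $x_i$ to $y$ pass at bounded distance from $1$. By Theorem \ref{ThmAncona}(1),
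\[
\sum_{y\notin O}\hat G(x_i,y)\leq C'\sum_yG(1,y)G(y,1)\leq C'(1-s)^{-2}.
\]
As $\ell_{\lambda_i}(x_i)\to\infty$, we get $\omega^{g_{\lambda_i}}_{x_i}(O)\to1$. Together with \eqref{EqFatou}, this proves \eqref{EqGoal}.
\end{proof}

\subsection{A symmetric density}

Define the \emph{angle} of a triangle by $\vartheta(t)=\varrho(\bar y,z)=\vartheta(\bar t)$, and put $\tau_0=\frac12e^{-\kappa r}$. We use three facts.
\begin{itemize}
\item[(a)] If $\vartheta(t)<\tau_0$, then $(\bar y|z)>r$.
\item[(b)] There is $r'$ such that $\vartheta(t)\geq\tau_0/2$ implies $(\bar y|z)\leq r'$. By Lemma \ref{LemMass}, such triangles have total mass at most $C_1=C(r')$ once $x$ and $|y|$, or $x$ and $|z|$, are fixed. By \eqref{EqTripod}, there are finitely many of them over each $x$.
\item[(c)] If $\gamma(t,t')>0$, then $\dist(\bar y,\bar y')\leq1$, so $|\vartheta(t)-\vartheta(t')|\leq e^{-\kappa(|y|-1)}$.
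\end{itemize}

\begin{proposition}\label{PropSym}
There is a symmetric density $f$ with $\cE_f(x)\to0$ as $|x|\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{EqPatch}, applied to a slowly varying partition of unity, it suffices to find symmetric densities with $\limsup_x\cE_f(x)$ arbitrarily small.

Let $\phi$ be a Lipschitz function with values in $[0,1]$, equal to $0$ on $[0,\tau_0/2]$ and to $1$ on $[\tau_0,\infty)$. Put $f_1(t)=\phi(\vartheta(t))\min(|y|,|z|)$ and $M=M_{f_1}$. If $\gamma(t,t')>0$, then
\[
|f_1(t)-f_1(t')|\leq\phi(\vartheta(t))+(|y|+1)\,|\phi(\vartheta(t))-\phi(\vartheta(t'))| .
\]
Let $R\geq1$ be an integer. By (b), the first term contributes at most $2C_1R+M(x)/R$ to $\cE_{f_1}(x)$; to see this, separate the triangles with $\min(|y|,|z|)<R$ from the others. By (b) and (c), the second term contributes at most a constant times $\sum_j(j+1)e^{-\kappa j}$. Thus $\cE_{f_1}\leq CR+M/R$, with $C$ independent of $R$.

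Let $g_0$ be given by Proposition \ref{PropGreen} for $\eps=1/R$. Let $f$ be the normalization of the symmetric function $f_1+R^2g_0$. By \eqref{EqNorm},
\[
\frac12\,\cE_f(x)\leq\frac{C+1}R+\frac{R^2\,\cE_{g_0}(x)}{M(x)+R^2}.
\]
If $M(x)\geq R^3$, the last term is at most $2/R$.

Suppose that $M(x)<R^3$. Since masses are at least $1$, every cut of $x$ with $\min(|y|,|z|)\geq R^3$ has angle less than $\tau_0$. For $|x|$ large, take a geodesic factorization $x\subset a\ot b\ot c$ with $|a|=|c|=R^3+r$. By (a), $b\in\cS_r$. Hence $x$ belongs to the thin set $\cP_{R^3+r}$, and $\cE_{g_0}(x)\leq1/R$ for large $|x|$.

In both cases $\limsup_x\cE_f(x)\leq2(C+3)/R$.
\end{proof}

\subsection{Reduction to a thin set}

For exactness, we cut $x$ near the first transverse triangle that is far enough from its left end.

\begin{proposition}\label{PropCut}
For every $\eps>0$ there are $k$ and a density $f$ such that $\cE_f(x)\leq\eps$ and $\omega_x^f(\cP_k)\geq1-\eps$ for all $x\in I$.
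\end{proposition}

\begin{proof}
By the observation following \eqref{EqPatch}, it suffices to treat large $|x|$. Let $L\geq2$ be an integer. For $\tau\in[\tau_0/2,\tau_0]$ and an integer $n\in(L,2L]$, put
\[
f_{\tau,n}(t)=e^{-|y|/L}\quad\text{if }\vartheta(t)\geq\tau\text{ and }|y|\geq n,
\]
and $f_{\tau,n}(t)=0$ otherwise. For $|x|\geq2L$ this function does not vanish at $(x,x,1)$, so it has a normalization $\tilde f_{\tau,n}$. Let $f$ be the uniform average of $\tilde f_{\tau,n}$ over $\tau$ and $n$. Over $|x|<2L$, let $f$ be trivial. Below, $C$ does not depend on $L$.

Fix $|x|>2L$ and $x'\subset u\ot x$. Call $\tau$ \emph{bad} if there is a pair in $\cT_x\times\cT_{x'}$, with $\gamma(t,t')>0$ and $|y|\geq L$, such that exactly one of $\vartheta(t),\vartheta(t')$ is at least $\tau$. By (b), the number of pairs that can occur is bounded for each value of $|y|$. By (c), the bad values of $\tau$ therefore have measure at most $Ce^{-\kappa L}$.

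Fix $\tau$, and put $A=\{|y|:t\in\cT_x,\ \vartheta(t)\geq\tau\}$ and $a_n=\#(A\cap[n,2L])$. Then $M_{f_{\tau,n}}(x)\geq e^{-2}a_n$. Suppose that $\tau$ is not bad. Pairs with $|y|,|y'|\geq n$ satisfy $|f_{\tau,n}(t)-f_{\tau,n}(t')|\leq2f_{\tau,n}(t)/L$. The other pairs contribute at most $2C_1$ to $\cE_{f_{\tau,n}}(x,x')$, and they contribute nothing unless $A$ meets $\{n-1,n\}$. By \eqref{EqNorm} and the trivial bound $2$,
\[
\cE_{\tilde f_{\tau,n}}(x,x')\leq\frac4L+\frac{C}{1+a_n}\,\mathbf 1_{A\cap\{n-1,n\}\neq\emptyset}.
\]
Among the $n$ for which $A$ meets $\{n-1,n\}$, each value of $a_n$ occurs at most twice. Averaging gives $\cE_f(x)\leq C(L^{-1}\log L+e^{-\kappa L})$. Fix $L$ so that this is at most $\eps/2$.

It remains to locate $y$. Let $\tau$ and $n$ be arbitrary, and let $j=\min(A\cap[n,\infty))\leq|x|$. By (b), the density $\tilde f_{\tau,n}$ gives probability at most $C_1Le^{-R/L}$ to $\{|y|>j+R\}$. Fix $R$ so that this is at most $\eps$. Consider a triangle in the support with $|y|\leq j+R$.

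If $j\leq n+2r$, then $|y|\leq2L+2r+R$. Otherwise, take a geodesic factorization $x\subset a\ot b\ot c$ with $|a|=n+r$ and $|a|+|b|=j-1-r$. The cuts of $x$ at levels in $[n,j-1]$ have angle less than $\tau_0$, so $b\in\cS_r$ by (a). Merge $a$ and $b$ into a prefix $y_0$ of $x$. We have $|y|\geq|y_0|$ and, by \eqref{EqTripod}, $(x|y)\geq|y|-r'$. Hence $(y|y_0)\geq|y_0|-r'-\delta$, that is,
\[
\dist(y,y_0)\leq R+r+1+2r'+2\delta .
\]
In both cases $y\in\cP_k$, for some $k$ independent of $x$, $\tau$ and $n$.
\end{proof}

\section{Operator algebras of hyperbolic quantum groups}

\subsection{The reduced C*-algebra}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $V=V_f$, with $f$ as in Proposition \ref{PropSym}. By Proposition \ref{PropV}, $D(V)$ is compact. The elements $a\in C_r(\GG)$ for which $(a\ot1)V-Va$ is compact form a closed algebra containing the $u_{ij}$, so this holds for all $a$. By symmetry, $(1\ot JaJ)V-VJaJ$ is compact as well. Hence $\theta=V^*(\,\cdot\,)V$ is a u.c.p.\ map with $\theta(a\ot b)-ab$ compact for all $a\in C_r(\GG)$ and $b\in JC_r(\GG)J$.

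We turn to exactness. Let $\eps>0$, and let $f$ and $k$ be given by Proposition \ref{PropCut}. Apply Proposition \ref{PropGreen} to the thin set $\cP_k$, with a small $\lambda>0$, and interpolate with the trivial density. This gives a density $g$ and a finite set $F\subset I$ such that $\cE_g\leq\eps$ on $\cP_k$ and $\omega^g_x(F)\geq1-\eps$ for all $x$. Consider the isometry $W=(V_g\ot1)V_f$. Omitting the leg $H_u$, we have
\[
D(W)=(D(V_g)\ot1)V_f+(V_g\ot1)D(V_f).
\]
Insert $p_{\cP_k}+p_{I\setminus\cP_k}$ after $D(V_g)$. Proposition \ref{PropV} gives
\[
\|D(W)\|\leq C\sqrt\eps,\qquad\|(p_{I\setminus F}\ot1\ot1)W\|\leq\sqrt\eps .
\]
As $\eps\to0$, it follows that $\|(a\ot1\ot1)W-Wa\|\to0$ for every $a\in C_r(\GG)$. Hence $W^*(p_Fap_F\ot1\ot1)W\to a$ in norm. These completely positive contractions factor through the matrix algebras $B(p_FL^2)$. So the inclusion $C_r(\GG)\subset B(L^2)$ is nuclear, which means that $C_r(\GG)$ is exact \cite{BO08}.

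Thus $\widehat\GG$ is bi-exact. Exact C*-algebras are locally reflexive, so $\Linf(\GG)$ satisfies Ozawa's condition (AO). This implies solidity by \cite{Oz04} and \cite[Theorem 2.5]{VV07}.
\end{proof}

\subsection{The von Neumann algebra}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Put $M=\Linf(\GG)$, $N=\dim u$ and $\chi=\sum_iu_{ii}$. Since $1\subset u$ and $\GG$ is not coamenable, the Kesten criterion \cite[Section 2.7]{NT13} gives $\|\chi\|<N$ in $C_r(\GG)$. In the Kac case, $a\mapsto JS(a)^*J$ is a faithful representation of $C_r(\GG)$, and it sends $u_{ji}$ to $Ju_{ij}J$. Hence
\begin{equation}\label{EqKesten}
\Bigl\|\sum_{i,j}u_{ij}\ot Ju_{ij}J\Bigr\|_{\min}=\|\Delta(\chi)\|=\|\chi\|<N .
\end{equation}
By Theorem \ref{ThmA}, the self-adjoint operator $T=N^{-1}\sum u_{ij}Ju_{ij}J$ has essential norm less than $1$. Moreover,
\[
\langle(1-T)\xi,\xi\rangle=\frac1{2N}\sum_{i,j}\|u_{ij}\xi-\xi u_{ij}\|^2 .
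\]
So $\ker(1-T)=L^2(\mathcal Z(M))$ is finite dimensional, and $1$ is isolated in the spectrum of $T$. Thus $M$ is a finite direct sum of factors, and
\[
\|a-E_{\mathcal Z(M)}(a)\|_2^2\leq C\sum_{i,j}\|[u_{ij},a]\|_2^2,\qquad a\in M .
\]

A finite-dimensional representation $\pi$ of $C_r(\GG)$ would satisfy $\|\sum\pi(u_{ij})\ot\overline{\pi(u_{ij})}\|\geq N$, contradicting \eqref{EqKesten}. So the summands are ${\rm II}_1$-factors. The last inequality shows that they are full, and hence not injective. Being solid, they are prime.

The normal tracial functionals $h(z\,\cdot)$, $z\in\mathcal Z(M)$, form a finite-dimensional algebra under convolution. It is stable under $\omega\mapsto\overline{\omega(S(\cdot)^*)}$. The Fourier transform $\omega\mapsto((\id\ot\omega)(u^x))_x$ embeds it as a $*$-subalgebra of the $c_0$-sum of the $B(H_x)$. This subalgebra is spanned by projections, and a projection in a $c_0$-sum has finite support. Hence $\mathcal Z(M)\subset\Pol(\GG)$, and so $\mathcal Z(M)=\mathcal Z(\Pol(\GG))$.

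Finally, compressing $\theta$ by a minimal central projection shows that each summand satisfies Isono's condition $({\rm AO})^+$. A separable ${\rm II}_1$-factor with $({\rm AO})^+$ and the W*CBAP is strongly solid \cite[Theorem A]{Is15a}. If it is not injective, it therefore has no Cartan subalgebra.
\end{proof}

\begin{remark}
We do not prove that hyperbolicity implies the W*CBAP, as it does for groups. Nor do we address simplicity of the summands of $C_r(\GG)$, or non-injectivity of $\Linf(\GG)$ outside the Kac case.
\end{remark}

\section{Free wreath products}

\subsection{Free wreath products by finite quantum groups}

Let $K$ be a finite quantum group, $B=C(K)$, and $\mathcal B$ an orthonormal basis of $B$ for $h_K$. Let $\WW=\GG\wr_{*,\Delta_K}K$. We recall its description from \cite{FQ25}.

The algebra $C(\WW)$ is generated by $B$ and the coefficients of a unital $*$-homomorphism $\rho(a)=\sum_{k\in\mathcal B}k\ot\nu_k(a)$ from $C(\GG)$ to $B\ot C(\WW)$. The range of $\rho$ commutes with $\Delta_K(B)$, and
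\[
(\id\ot\Delta_\WW)\rho(a)=\sum\rho(a_{(1)})_{12}\,(\Delta_K\ot\id)\rho(a_{(2)}).
\]
By \cite[Theorem A]{FQ25}, with $\kappa_p$ the free cumulants of $h_\GG$ and products taken in increasing order,
\begin{equation}\label{EqFQ}
h_\WW\bigl(\nu_{k_1}(a_1)\cdots\nu_{k_n}(a_n)b\bigr)=h_K(b)\sum_{p\in{\rm NC}(n)}\frac{\kappa_p(a_1,\dots,a_n)}{(\dim B)^{n-|p|}}\prod_{V\in p}h_K\Bigl(\bigl(\textstyle\prod_{i\in V}k_i\bigr)^*\Bigr).
\end{equation}
We use this formula to read off the fusion graph. For group duals, the representation category was described by Qiu \cite{Qi26}.

Call \emph{module} a finite-dimensional representation $Y$ of $\WW$ together with a unital homomorphism $\pi:B\to\End(H_Y)$ such that $Y(\pi(b)\ot1)=(\pi\ot\id)\Delta_K(b)\,Y$. An example is $B$ itself, with the regular representation of $K$ and left multiplication. Let $v$ be a representation of $\GG$, and let $\sigma$ be a representation of the algebra $B$, that is, of $\widehat K$. The relations above show that
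\[
v\cdot(Y,\pi)=\bigl((\id\ot(\pi\ot\id)\rho)(v)\,Y_{23},\ 1\ot\pi\bigr),\qquad
\sigma\cdot(Y,\pi)=\bigl(1\ot Y,\ (\sigma\ot\pi)\Delta_K\bigr)
\]
are modules. These operations respect direct sums and tensor products of the $v$ and of the $\sigma$. So the free product $R(\GG)*R(\widehat K)$ of the fusion rings acts on the Grothendieck group of modules.

Let $[a]\in R(\WW)$ be the class of the representation underlying $a\cdot B$. If ${\rm reg}=\sum_\sigma(\dim\sigma)\sigma$ denotes the regular representation of the algebra $B$, then
\begin{equation}\label{EqRules}
[\sigma a]=[a\sigma]=(\dim\sigma)[a],\qquad[a][a']=[a\,{\rm reg}\,a'] .
\end{equation}
Indeed, the formula for $[\sigma a]$ is clear. The map $\xi\ot b\mapsto\sigma(b_{(1)})\xi\ot b_{(2)}$ is an isomorphism of modules from $B^{\oplus\dim\sigma}$ onto $\sigma\cdot B$. The map $b\ot\xi\mapsto b_{(1)}\ot\pi(b_{(2)})\xi$ is an isomorphism from $B\ot Y$, with $B$ acting on the first leg, onto ${\rm reg}\cdot Y$. Finally, both operations commute with tensoring on the right by a representation of $\WW$.

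A \emph{reduced word} is $\mathbf w=v_1\sigma_1v_2\cdots\sigma_{n-1}v_n$, with $n\geq1$ and all letters irreducible and non-trivial.

\begin{lemma}\label{LemWords}
The representations $[\mathbf w]$ are irreducible and pairwise inequivalent, and they form the complement of $\Irr(K)$ in $\Irr(\WW)$.
\end{lemma}

\begin{proof}
We first show that $[\mathbf w]$ has no invariant vector. Let $\pi_n$ be the left multiplication of $B$, and $\pi_i=(\sigma_i\ot\pi_{i+1})\Delta_K$. After slicing the legs $H_{v_i}$, the representation $[\mathbf w]$ becomes the product of
\[
\sum_{k_1,\dots,k_n}\pi_1(k_1)\cdots\pi_n(k_n)\ot\nu_{k_1}(a_1)\cdots\nu_{k_n}(a_n),
\]
where $a_i$ is a coefficient of $v_i$, with the regular representation of $K$. Apply \eqref{EqFQ}. Partitions with a singleton contribute nothing, since $h_\GG(a_i)=0$. Any other non-crossing partition has a block $\{i,i+1,\dots,j\}$ with $j>i$. By traciality,
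\[
\sum_{k_{i+1}}h_K\bigl((k_ik_{i+1}c)^*\bigr)k_{i+1}=k_i^*c^*,\qquad c=k_{i+2}\cdots k_j .
\]
So its contribution contains the factor $\sum_k\pi_i(k)\pi_{i+1}(k^*)$.

Let $e\in B$ be the support projection of the counit. The Larson--Sweedler formula for dual bases reads $\sum_kk\ot k^*=(\dim B)\,e_{(1)}\ot S(e_{(2)})$. Hence $\sum_kk_{(1)}\ot k_{(2)}k^*=(\dim B)\,e\ot1$. Our factor is therefore $(\dim B)\,\sigma_i(e)\ot1=0$, as required.

It now follows from \eqref{EqRules} that $[\mathbf w][1]$ has no invariant vector, and that the trivial representation has multiplicity $\delta_{\bar{\mathbf w},\mathbf w'}$ in $[\mathbf w][\mathbf w']$. Here $\bar{\mathbf w}$ is the reversed word with conjugate letters. The coefficients of the representations $[v]$ generate $\Pol(\WW)$, so every irreducible representation occurs in $[1]$ or in some $[\mathbf w]$. Thus, if $x\subset[\mathbf w]$, then $\bar x$ occurs in $[\bar{\mathbf w}]$ and in none of the others. Multiplicity one forces $[\mathbf w]=x$, and the lemma follows.
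\end{proof}

\subsection{Hyperbolicity}

\begin{proof}[Proof of Theorem \ref{ThmC}]
A graph obtained by gluing uniformly hyperbolic graphs at cut vertices, in the pattern of a tree, is hyperbolic. Indeed, every geodesic triangle decomposes into bigons and at most one triangle, each contained in a single piece. We check that the three fusion graphs have this form. Let $\Gamma$ be the fusion graph of $\GG$.

For $\WW=\GG\wr_{*,\Delta_K}K$, use the generator $[u]$. By \eqref{EqRules},
\[
[\mathbf w][u]=[\mathbf wu]+\sum_{\sigma\neq1}(\dim\sigma)[\mathbf w\sigma u].
\]
By Lemma \ref{LemWords}, for each reduced word $\mathbf w$ and each $\sigma\neq1$, the vertex $[\mathbf w]$ and the vertices $[\mathbf w\sigma v]$, $v\neq1$, span a copy of $\Gamma$ attached at $[\mathbf w]$. The only remaining piece consists of $\Irr(K)$ and the vertices $[v]$. It is $\Gamma$ with its origin replaced by a finite complete graph.

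For $\GG\wr_*{\rm Aut}^+(B,\psi)$, the irreducible representations are indexed by the words over $\Irr(\GG)$ \cite{LT16,FP16}. For $\mathbf x=(x_1,\dots,x_n)$ and $a\in\Irr(\GG)$,
\[
\mathbf x\ot(a)=(x_1,\dots,x_n,a)\oplus\bigoplus_{c}N^c_{x_na}\,(x_1,\dots,x_{n-1},c)\oplus\delta_{x_n,\bar a}\,(x_1,\dots,x_{n-1}).
\]
Use the generators $(a)$, $a\subset u$. For each word $\mathbf x$, the words $(\mathbf x,c)$ span a copy of $\Gamma$, joined to $\mathbf x$ at the vertices $c\subset u$. So every piece is $\Gamma$ with one extra vertex.

For a dual free product, the irreducible representations are the alternating words \cite{Wa95}, and the pieces are the fusion graphs of the two factors.
\end{proof}

\end{document}
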